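\documentclass{amsart}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\cE{{\mathcal E}}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[A short proof of the essential spectral radius formula]{A short proof of the large deviation formula \\ for the essential spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ignatiouk-Robert proved that the essential spectral radius of a Markov process satisfying a sample path large deviation principle is determined by the least cost of a closed path avoiding the origin. Her proof relies on a cluster expansion. We give a short proof under the same hypotheses. A Lyapunov function is built from the rate function, and its drift inequality follows from the large deviation upper bound for a single set of paths.
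\end{abstract}
\maketitle

\section{Introduction}

The spectral radius $r^*$ of a Markov process $(X(t))$ measures the exponential decay of the probability of finding the process in a given compact set at time $t$. Killing the process on a compact set $K$ can only decrease this number. The infimum over all $K$ is the \emph{essential spectral radius} $r^*_e$. For its connections with the essential spectrum and with the speed of convergence to equilibrium, see Wu~\cite{Wu} and Malyshev and Spieksma~\cite{MS}.

Suppose that the state space lies in $\R^d$ and that the processes $X(at)/a$ obey a sample path large deviation principle with rate function $I_{[0,1]}$. Under Assumption~(A) below, Ignatiouk-Robert~\cite{IR} obtained the formulas
\[
\log r^* = -\inf_{\phi(0)=\phi(1)} I_{[0,1]}(\phi), \qquad
\log r^*_e = -\inf_{\substack{\phi(0)=\phi(1),\\ \phi\neq 0 \text{ on } ]0,1[}} I_{[0,1]}(\phi).
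\]
The second one is the main theorem of~\cite{IR}. Malyshev and Spieksma~\cite{MS} had treated random walks with bounded jumps on the half-line and in the quadrant. For Jackson networks, Ignatiouk-Robert and Tibi~\cite{IT} later found explicit Lyapunov functions which bound $r^*_e$ from above, sharply for several classes of networks. We know of no proof of the general formula other than the cluster expansion of~\cite{IR}.

The purpose of this paper is to replace that expansion by a direct argument. For completeness we also prove the easier formula for $r^*$. No result of~\cite{IR} is assumed.

\section{The main results}\label{sec-main}

The setting is that of~\cite{IR}. Let $E\subset\R^d$ be closed and unbounded, and let $m$ be a Radon measure on $E$ which charges every non-empty relatively open set. Let $(X(t))$ be a strong Markov process on $E$ with right continuous paths having left limits. For closed $K\subset E$ put $\tau(K)=\inf\{t>0: X(t)\in K\}$, with $\inf\emptyset=+\infty$. The transition function of the process killed at $\tau(K)$ is supposed to be jointly measurable in time and space. For $r>0$ set
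\[
R_{K,r}\1_W(x)=\int_0^\infty r^{-t}\,\P_x\bigl(X(t)\in W,\ \tau(K)>t\bigr)\,dt .
\]

\begin{defi}
For compact $K\subset E$, let $r^*_K$ be the infimum of the numbers $r>0$ such that $R_{K,r}\1_W$ is $m$-integrable on $W'$ for all compact $W,W'\subset E\setminus K$. The {\bf spectral radius} is $r^*=r^*_\emptyset$, and the {\bf essential spectral radius} is $r^*_e=\inf_K r^*_K$.
\end{defi}

Write $Z_a(t)=X(at)/a$, and let $\cE$ be the set of the limits $\lim_{a\to\infty}x_a/a$ with $x_a\in E$. Since $\cE=\{x:\dist(x,E/a)\to0\}$, this set is a closed cone.

\medskip
\noindent{\bf Assumption (A).} {\em
\begin{itemize}
\item[$(a_0)$] $E\subset\cE\neq\{0\}$, and $\cE\setminus\{0\}$ is convex.
\item[$(a_1)$] For each $T>0$, the processes $Z_a$ obey the sample path large deviation principle in the Skorohod space $D([0,T],\cE)$ with a good rate function $I_{[0,T]}$, in the sense recalled in Section~\ref{sec-ld}.
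\item[$(a_2)$] There is $L:\cE\times\R^d\to\R_+$ such that $I_{[0,T]}(\phi)=\int_0^T L(\phi(t),\dot\phi(t))\,dt$ for absolutely continuous $\phi$. For all other $\phi$, $I_{[0,T]}(\phi)=+\infty$.
\item[$(a_3)$] $0\le l_1(v)\le L(x,v)\le l_2(v)$ for all $x,v$, where $l_1$ and $l_2$ are convex, $l_2$ is finite near zero, and $\lim_{n\to\infty}\inf_{|v|\ge n}l_1(v)/|v|>0$.
\end{itemize}}

A \emph{path} is a continuous function $\phi:[0,t]\to\cE$ with $t>0$. Its \emph{cost} is $I_{[0,t]}(\phi)$, and it is a \emph{loop} if $\phi(0)=\phi(t)$. Let $I(t,x,y)$ be the infimum of the costs of the paths going from $x$ to $y$ in time $t$. We write $\hat I(t,x,y)$ when the infimum is restricted to paths whose set of zeros is Lebesgue negligible, and $I_0(t,x,y)$ when it is restricted to paths with no zero in $]0,t[$. Finally, $\ol 0$ is the path identically equal to $0$, and
\[
I^*=I(1,0,0),\qquad I^*_0=\hat I(1,0,0).
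\]

The following are Theorems 1 and 2 of~\cite{IR}, where they are stated with upper limits in place of limits.

\begin{theorem}\label{th1}
If (A) holds, then for all $x,y\in\cE$,
\[
-\log r^*=I^*=I_{[0,1]}(\ol0)=\lim_{t\to\infty}\frac{I(t,x,y)}{t}=\inf_{\phi(0)=\phi(1)}I_{[0,1]}(\phi).
\]
\end{theorem}

\begin{theorem}\label{th2}
If (A) holds, then for all $x,y\in\cE$,
\[
-\log r^*_e=I^*_0=\lim_{t\to\infty}\frac{I_0(t,x,y)}{t}=\lim_{t\to\infty}\frac{\hat I(t,x,y)}{t}
=\inf_{\substack{\phi(0)=\phi(1),\\ \phi\neq0\text{ on }]0,1[}}I_{[0,1]}(\phi).
\]
\end{theorem}

The hard part is the inequality $\log r^*_e\le -I^*_0$. A long trajectory which avoids a compact set can visit many spatial scales, whereas a large deviation estimate concerns one scale at a time. In~\cite{IR}, time is split dyadically according to the size of the trajectory, and the endpoints of the pieces are discretized. The resulting clusters are counted, and a comparison path is constructed for each of them. The proof given here needs none of these operations. It has three steps.

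\smallskip
\noindent{\it 1. A potential.} The function $V(x)=\inf_{t>0}(\hat I(t,0,x)-tI^*_0)$ is Lipschitz and homogeneous of degree one. A path which avoids $0$ and goes from $x$ to $y$ in time $t$ costs at least $V(y)-V(x)+tI^*_0$.

\smallskip
\noindent{\it 2. A drift inequality.} Start at $x$ and stop at the time $\sigma$ when the elapsed time plus the maximal displacement reaches $|x|/2$. Given $\lambda<I^*_0$, we find $\beta<1$ such that $f=e^{\beta V}$ satisfies $\E_x\bigl(e^{\lambda\sigma}f(X(\sigma))\bigr)\le f(x)/2$ for large $|x|$. This amounts to a tail estimate for a functional $\Delta$ of the trajectory. The functional is homogeneous, so that
\[
\{\Delta(X)\ge a\}=\{\Delta(Z_a)\ge1\}.
\]
The upper bound for this one event therefore controls all large starting points and the whole tail, including the jump at time $\sigma$.

\smallskip
\noindent{\it 3. Iteration.} The strong Markov property bounds $R_{K,e^{-\lambda}}\1_W$ by a geometric series.

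\smallskip
Several ingredients are borrowed. The function $V$ is a version of Ma\~n\'e's action potential at the critical value, see~\cite{Mane} and~\cite[Section 2-1]{CI}. Drift conditions over state-dependent or random times go back to Malyshev and Men'shikov~\cite{MM} and Meyn and Tweedie~\cite{MT}, and times of order $|x|$ are usual in the fluid limit method, see Dai~\cite{Dai}. Taking the level of a tail as the scaling parameter is a familiar device in queueing theory~\cite{GOW}, and changes of scale are already central in~\cite{IR} and~\cite{IR2}. Our proofs of Theorem~\ref{th1}, of the lower bound for $r^*_e$ and of Proposition~\ref{prop-var} are largely condensed forms of the arguments of~\cite{IR}. The new part is the proof of the upper bound for $r^*_e$.

Section~\ref{sec-ld} collects the properties of the rate function and introduces $V$. Sections~\ref{sec-th1} and~\ref{sec-th2} contain the proofs of the two theorems.

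\section{Sample path large deviations}\label{sec-ld}

\subsection{Definitions and general properties}
Hypothesis $(a_1)$ means the following. The sets $\{\phi:\phi(0)\in Q,\ I_{[0,T]}(\phi)\le b\}$ are compact for compact $Q\subset\cE$ and finite $b$. Moreover, for each $z\in\cE$, each open set $O$ and each closed set $F$ in $D([0,T],\cE)$,
\begin{align}
\lim_{\eps\to0}\,\liminf_{a\to\infty}\inf_{x\in E:\,|x/a-z|<\eps}\frac1a\log\P_x(Z_a\in O)&\ge-\inf_{\phi\in O:\,\phi(0)=z}I_{[0,T]}(\phi),\label{lb}\\
\lim_{\eps\to0}\,\limsup_{a\to\infty}\sup_{x\in E:\,|x/a-z|<\eps}\frac1a\log\P_x(Z_a\in F)&\le-\inf_{\phi\in F:\,\phi(0)=z}I_{[0,T]}(\phi).\label{ub}
\end{align}

We use two textbook facts. In the Skorohod topology, $\phi\mapsto(\phi(0),\phi(T))$ is continuous, and convergence to a continuous limit is the same as uniform convergence~\cite{Bil}. A family of probability measures on a metric space satisfies a large deviation principle of given speed with at most one lower semi-continuous rate function~\cite[Lemma 4.1.4]{DZ}.

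\begin{lemma}\label{lem-unif}
Let $Q\subset\cE$ be compact, let $A\subset D([0,T],\cE)$ be a Borel set, and let $b\in\R$. The following hold for all large $a$, simultaneously for all $x\in E\cap aQ$.
\begin{itemize}
\item[(i)] If every point of $Q$ is the starting point of a path of cost less than $b$ in the interior of $A$, then $\P_x(Z_a\in A)\ge e^{-ab}$.
\item[(ii)] If $\inf\{I_{[0,T]}(\phi):\phi\in\ol A,\ \phi(0)\in Q\}>b$, then $\P_x(Z_a\in A)\le e^{-ab}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{lb} or \eqref{ub}, each $z\in Q$ has a neighborhood such that the required inequality holds for $a$ large and $x/a$ in this neighborhood. Finitely many of these neighborhoods cover $Q$.
\end{proof}

\begin{lemma}\label{lem-scale}
Let $s>0$ and $S\phi(t)=s\phi(t/s)$. Then $I_{[0,sT]}(S\phi)=sI_{[0,T]}(\phi)$.
\end{lemma}
\begin{proof}
Let $z\in\cE$ and choose $x_a\in E$ with $x_a/a\to z$. By \eqref{lb} and \eqref{ub}, the laws of $Z_a$ under $\P_{x_a}$ satisfy a large deviation principle of speed $a$. Its rate function is $I_{[0,T]}$ on $\{\phi(0)=z\}$ and $+\infty$ elsewhere. Now $S$ is a homeomorphism of $D([0,T],\cE)$ onto $D([0,sT],\cE)$, and $SZ_a=Z_{a/s}$. So \eqref{lb} and \eqref{ub}, used on $[0,sT]$ at the point $sz$, give the same principle with $s^{-1}I_{[0,sT]}\circ S$ in place of $I_{[0,T]}$. The two rate functions must coincide.
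\end{proof}

By $(a_2)$, costs add when paths are concatenated. Each of the two bounds in $(a_3)$ has one consequence that we need.

\smallskip
\noindent{\bf Segments.} Since $l_2$ is convex and finite near zero, there are $c,C>0$ with $l_2(v)\le C$ for $|v|\le c$. Put $\kappa=C/c$. For $x,y\in\cE$, the segment from $x$ to $y$, run at constant speed in a time $t\ge|x-y|/c$, costs at most $Ct$. At speed $c$ it costs at most $\kappa|x-y|$. By $(a_0)$ it lies in $\cE$, and it has no zero in $]0,t[$ unless $x=y=0$. A short segment run from $0$ and back shows that $0\le I^*\le I^*_0\le C$.

\smallskip
\noindent{\bf Displacement.} By the growth condition on $l_1$, there is $M>0$ such that $1+|v|\le M(1+l_1(v))$ for all $v$. Put
\[
\rho_t(\phi)=t+\sup_{0\le s\le t}|\phi(s)-\phi(0)|.
\]
Integration gives, for every path $\phi$,
\begin{equation}\label{disp}
\rho_t(\phi)\le M\bigl(t+I_{[0,t]}(\phi)\bigr).
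\end{equation}

\subsection{The potential and the representations of $I^*_0$}
For $x\in\cE$ define
\[
V(x)=\inf_{t>0}\bigl(\hat I(t,0,x)-tI^*_0\bigr).
\]

\begin{lemma}\label{lem-V}
The function $V$ is finite and $\kappa$-Lipschitz, and $V(sx)=sV(x)$ for $s\ge0$. For all $x,y\in\cE$ and $t>0$,
\begin{equation}\label{sub}
\hat I(t,x,y)\ge V(y)-V(x)+tI^*_0 .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem-scale} gives $\hat I(st,0,sx)=s\hat I(t,0,x)$ for $s>0$. Hence $V(0)=0$ and $V$ is homogeneous. Segments show that $V<+\infty$. By concatenation, $\hat I(u+t,0,y)\le\hat I(u,0,x)+\hat I(t,x,y)$. Subtracting $(u+t)I^*_0$ and taking the infimum over $u$, we get
\[
V(y)\le V(x)+\hat I(t,x,y)-tI^*_0
\]
whenever $\hat I(t,x,y)$ is finite. For $x\ne y$ and $t=|x-y|/c$ this yields $V(y)\le V(x)+\kappa|x-y|$. The case $y=0$ shows that $V>-\infty$, and all the assertions follow.
\end{proof}

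Let $J$ be the infimum of $I_{[0,t]}(\phi)/t$ over all $t>0$ and all loops $\phi:[0,t]\to\cE\setminus\{0\}$. Constant loops show that $0\le J\le C$.

\begin{prop}\label{prop-var}
For all $x,y\in\cE$,
\[
I^*_0=J=\inf_{z\in\cE}I_0(1,z,z)=\lim_{t\to\infty}\frac{I_0(t,x,y)}{t}=\lim_{t\to\infty}\frac{\hat I(t,x,y)}{t}.
\]
\end{prop}
\begin{proof}
Lemma~\ref{lem-V} gives $I_0(t,x,y)\ge\hat I(t,x,y)\ge tI^*_0-\kappa|x-y|$. Together with Lemma~\ref{lem-scale}, this implies $I^*_0\le\inf_zI_0(1,z,z)\le J$. It remains to show that
\[
\limsup_{t\to\infty}I_0(t,x,y)/t\le J\le I^*_0 .
\]

Let $\phi:[0,T]\to\cE\setminus\{0\}$ be a loop of finite cost with $\phi(0)=z$, and fix $s>\max(|x-z|,|y-z|)/c$. For $t>2s$, go straight from $x$ to $z$ in time $s$, run $\lfloor(t-2s)/T\rfloor$ times around $\phi$, and go straight to $y$ in the remaining time. This gives $I_0(t,x,y)\le (t/T)I_{[0,T]}(\phi)+C(2s+T)$, and the first inequality follows.

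Now let $\phi:[0,1]\to\cE$ be a path of finite cost from $0$ to $0$ with a negligible set of zeros. Let $]u,v[$ be a component of $\{\phi\ne0\}$, and let $u<u'<v'<v$. Close the restriction of $\phi$ to $[u',v']$ by a segment run at speed $c$. The result is a loop in $\cE\setminus\{0\}$ of duration at least $v'-u'$, so
\[
(v'-u')J\le\int_u^vL(\phi,\dot\phi)\,dt+\kappa|\phi(v')-\phi(u')|.
\]
The last term tends to $0$ as $u'\to u$ and $v'\to v$. Summing over the components, whose total length is $1$, we obtain $J\le I_{[0,1]}(\phi)$. Hence $J\le I^*_0$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec-th1}

The next lemma provides the lower bound in both theorems.

\begin{lemma}\label{lem-loop}
Let $\phi:[0,t]\to\cE$ be a loop of finite cost and let $K\subset E$ be compact. If $K$ is empty or $\phi$ has no zero, then $\log r^*_K\ge-I_{[0,t]}(\phi)/t$.
\end{lemma}
\begin{proof}
Put $z=\phi(0)$. For $\delta>0$ let $T=t+\delta/c$, $b=I_{[0,t]}(\phi)+2\kappa\delta$ and
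\[
Q=\{y\in\cE:|y-z|\le\delta\},\qquad N=\{y\in\cE:\dist(y,\phi([0,t]))\le2\delta\}.
\]
If $\phi$ has no zero, take $\delta$ so small that $0\notin N$. Let $A$ be the set of all $\psi\in D([0,T],\cE)$ with values in $N$ and with $\psi(T)\in Q$.

For $y\in Q$, consider the path which goes straight from $y$ to $z$ in time $\delta/c$ and then follows $\phi$. It costs less than $b$. It is interior to $A$, because $A$ contains the uniform ball of radius $\delta$ around it. By Lemma~\ref{lem-unif}(i), for large $a$,
\[
\P_x(Z_a\in A)\ge e^{-ab}\qquad\text{for all }x\in W'=E\cap aQ .
\]
For large $a$ we also have $m(W')>0$, since $\dist(z,E/a)<\delta$, and the compact set $W=E\cap aN\supset W'$ is disjoint from $K$. Fix such an $a$.

By the Markov property, the process started in $W'$ stays in $W$ during $[0,naT]$ with probability at least $e^{-nab}$. Taking $n=\lfloor u/(aT)\rfloor+1$, we get
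\[
\P_x\bigl(X(u)\in W,\ \tau(K)>u\bigr)\ge e^{-ab-bu/T},\qquad x\in W',\ u\ge0 .
\]
Thus $R_{K,r}\1_W=+\infty$ on $W'$ for every $r\le e^{-b/T}$, and so $\log r^*_K\ge-b/T$. Let $\delta\to0$.
\end{proof}

We now prove Theorem~\ref{th1}. The proof of Lemma~\ref{lem-V} applies word for word with $I$ and $I^*$ in place of $\hat I$ and $I^*_0$. It gives
\begin{equation}\label{sub1}
I(t,x,y)\ge tI^*-\kappa|x-y| .
\end{equation}
In particular $\inf_zI(1,z,z)=I^*$. Joining $x$ and $y$ to $0$ by segments gives $I(t,x,y)\le tI^*+\kappa(|x|+|y|)$ for large $t$, so $I(t,x,y)/t\to I^*$.

Let $\phi:[0,1]\to\cE$ be a loop at $0$. By Lemma~\ref{lem-scale}, the concatenation of $n$ copies of $\phi(n\,\cdot)/n$ has the same cost as $\phi$, and it tends uniformly to $\ol0$. Lower semi-continuity gives $I_{[0,1]}(\ol0)\le I_{[0,1]}(\phi)$. Hence $I_{[0,1]}(\ol0)=I^*$, and Lemma~\ref{lem-loop} shows that $\log r^*\ge-I^*$.

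For the converse, let $\delta>0$ and apply Lemma~\ref{lem-unif}(ii) with $T=1$, $Q=\{y\in\cE:|y|\le\delta\}$ and the closed set $A=\{\psi:\psi(1)\in Q\}$. In view of \eqref{sub1},
\[
\P_x(|X(a)|\le\delta a)\le e^{-a(I^*-3\kappa\delta)}
\]
for all large $a$ and all $x\in E$ with $|x|\le\delta a$. So $R_{\emptyset,r}\1_W$ is locally bounded for compact $W$ whenever $\log r>-I^*+3\kappa\delta$. Letting $\delta\to0$ gives $\log r^*\le-I^*$. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec-th2}

By Proposition~\ref{prop-var}, only the equality $\log r^*_e=-I^*_0$ is left to prove.

\subsection{Lower bound $\log r^*_e\ge-I^*_0$}
Lemma~\ref{lem-loop} gives $\log r^*_K\ge-J=-I^*_0$ for every compact set $K\subset E$.

\subsection{Upper bound $\log r^*_e\le-I^*_0$}
Fix a real number $\lambda<I^*_0$. Choose $\eta>0$ so small that
\begin{equation}\label{const}
\beta=1-(2M+1)\eta>0\qquad\text{and}\qquad\lambda+2M\eta\le\beta I^*_0 ,
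\end{equation}
and put $f=e^{\beta V}$. For a right continuous $\cE$-valued function $\phi$ with left limits, define
\begin{align*}
\sigma=\sigma(\phi)&=\min\{t\ge0:\rho_t(\phi)\ge|\phi(0)|/2\},\\
\Delta(\phi)&=\beta\bigl(V(\phi(\sigma))-V(\phi(0))\bigr)+\lambda\sigma+\eta|\phi(0)| .
\end{align*}
The function $t\mapsto\rho_t(\phi)$ is increasing and right continuous. So the minimum is attained, it is positive if $\phi(0)\neq0$, and $\sigma(X)$ is a stopping time. By definition,
\begin{equation}\label{step}
\sigma\le|\phi(0)|/2,\qquad\text{and}\qquad|\phi(t)|>|\phi(0)|/2\quad\text{for }0\le t<\sigma .
\end{equation}
Since $\rho_t(Z_a)=\rho_{at}(X)/a$, we have $\sigma(Z_a)=\sigma(X)/a$. The homogeneity of $V$ then gives
\begin{equation}\label{hom}
\Delta(Z_a)=\Delta(X)/a .
\end{equation}

\begin{lemma}\label{lem-drift}
There is $\ell>0$ such that, with $\sigma=\sigma(X)$,
\[
\E_x\bigl(e^{\lambda\sigma}f(X(\sigma))\bigr)\le f(x)/2\qquad\text{for all }x\in E\text{ with }|x|>\ell .
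\]
\end{lemma}
\begin{proof}
Let $T=1/\eta$ and $Q=\{y\in\cE:|y|\le2T\}$. If $\phi(0)\in Q$ then $\sigma(\phi)\le T$, so we may define the Borel set
\[
A=\{\phi\in D([0,T],\cE):\phi(0)\in Q,\ \Delta(\phi)\ge1\}.
\]
We claim that every $\phi\in\ol A$ satisfies $I_{[0,T]}(\phi)\ge1/(1-\eta)$.

First, $\sigma$ is Lipschitz for the uniform norm. Indeed, let $\phi$ and $\psi$ start in $Q$ and satisfy $|\phi-\psi|\le\eps$ on $[0,T]$. If $t=\sigma(\phi)+3\eps\le T$, then
\[
\rho_t(\psi)\ge\rho_t(\phi)-2\eps\ge|\phi(0)|/2+\eps\ge|\psi(0)|/2 .
\]
Hence $\sigma(\psi)\le\sigma(\phi)+3\eps$, which is also true if $t>T$. By symmetry, $|\sigma(\phi)-\sigma(\psi)|\le3\eps$.

Now let $\phi\in\ol A$ with $I_{[0,T]}(\phi)<\infty$. Then $\phi$ is continuous, so it is a uniform limit of functions $\phi_n\in A$. It follows that $\sigma(\phi_n)\to\sigma(\phi)$ and $\Delta(\phi)=\lim\Delta(\phi_n)\ge1$. In particular $\phi(0)\ne0$, since otherwise $\sigma=\Delta=0$. By \eqref{step}, $\phi$ has no zero on $[0,\sigma]$, so \eqref{sub} applies to this piece. Also, $|\phi(0)|\le2\rho_\sigma(\phi)$. Using \eqref{sub}, \eqref{disp} and then \eqref{const}, we obtain
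\begin{align*}
1\le\Delta(\phi)&\le\beta\bigl(I_{[0,\sigma]}(\phi)-\sigma I^*_0\bigr)+\lambda\sigma+2M\eta\bigl(\sigma+I_{[0,\sigma]}(\phi)\bigr)\\
&\le(1-\eta)I_{[0,T]}(\phi).
\end{align*}
This proves the claim.

Since $1/(1-\eta)>1+\eta$, Lemma~\ref{lem-unif}(ii) and \eqref{hom} give $a_0>0$ such that, for all $x\in E$,
\[
\P_x(\Delta(X)\ge a)=\P_x(Z_a\in A)\le e^{-(1+\eta)a}\qquad\text{if }a\ge\max(a_0,\eta|x|/2).
\]
Put $h=\eta|x|/2$. When $h\ge a_0$, we therefore have
\begin{align*}
\frac{\E_x\bigl(e^{\lambda\sigma}f(X(\sigma))\bigr)}{f(x)}=e^{-2h}\,\E_x\bigl(e^{\Delta(X)}\bigr)
&\le e^{-2h}\Bigl(e^h+\int_h^\infty e^a\,\P_x(\Delta(X)\ge a)\,da\Bigr)\\
&\le e^{-h}+e^{-2h}/\eta .
\end{align*}
The right hand side tends to $0$ as $|x|\to\infty$.
\end{proof}

It remains to iterate. Let $K=\{y\in E:|y|\le\ell\}$ and $x\in E\setminus K$. Define stopping times $\sigma_n$ and events $G_n$ by
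\[
\sigma_0=0,\qquad\sigma_{n+1}=\sigma_n+\sigma\bigl(X(\sigma_n+\cdot)\bigr),\qquad G_n=\{X(\sigma_k)\notin K\text{ for all }k\le n\}.
\]
Lemma~\ref{lem-drift} and the strong Markov property give, by induction,
\begin{equation}\label{geom}
\E_x\bigl(e^{\lambda\sigma_n}f(X(\sigma_n));\,G_n\bigr)\le2^{-n}f(x).
\end{equation}

Every $t<\tau(K)$ belongs to an interval $[\sigma_n,\sigma_{n+1}[$ for which $G_n$ occurs. Indeed, $G_n$ occurs as soon as $\sigma_n\le t$. If we had $\sigma_n\le t$ for all $n$, the times $\sigma_n$ would increase strictly to a finite limit, with
\[
\sigma_{n+1}-\sigma_n+\sup_{\sigma_n\le s\le\sigma_{n+1}}|X(s)-X(\sigma_n)|\ge\ell/2\qquad\text{for all }n .
\]
This is impossible, because $X$ has left limits.

Let $W\subset E\setminus K$ be compact, say $W\subset\{|y|\le w\}$. If the process visits $W$ during $[\sigma_n,\sigma_{n+1}[$, then \eqref{step} shows that $|X(\sigma_n)|\le2w$ and $\sigma_{n+1}-\sigma_n\le w$. In that case $f(X(\sigma_n))\ge e^{-2\kappa w}$. Hence, with $C_W=w\,e^{(|\lambda|+2\kappa)w}$, we always have
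\[
\int_{\sigma_n}^{\sigma_{n+1}}e^{\lambda t}\,\1_W(X(t))\,dt\le C_W\,e^{\lambda\sigma_n}f(X(\sigma_n)).
\]
Summing over $n$ and using \eqref{geom}, we find that for $r=e^{-\lambda}$,
\[
R_{K,r}\1_W(x)\le C_W\sum_{n\ge0}\E_x\bigl(e^{\lambda\sigma_n}f(X(\sigma_n));\,G_n\bigr)\le2C_Wf(x).
\]
The function $f$ is continuous, so it is $m$-integrable on compact sets. Thus $\log r^*_e\le\log r^*_K\le-\lambda$. Letting $\lambda$ increase to $I^*_0$ completes the proof of Theorem~\ref{th2}. \qed

\begin{thebibliography}{99}

\bibitem{Bil}
P.~Billingsley, \emph{Convergence of probability measures}, Wiley, New York, 1968.

\bibitem{CI}
G.~Contreras and R.~Iturriaga, \emph{Global minimizers of autonomous Lagrangians}, CIMAT, Guanajuato, 2000.

\bibitem{Dai}
J.~G. Dai, \emph{On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models}, Ann. Appl. Probab. \textbf{5} (1995), 49--77.

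\bibitem{DZ}
A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, second ed., Springer, New York, 1998.

\bibitem{GOW}
A.~Ganesh, N.~O'Connell and D.~Wischik, \emph{Big queues}, Lecture Notes in Math., vol. 1838, Springer, Berlin, 2004.

\bibitem{IR}
I.~Ignatiouk-Robert, \emph{On the spectrum of Markov semigroups via sample path large deviations}, Probab. Theory Relat. Fields \textbf{134} (2006), 44--80; arXiv:math/0411221.

\bibitem{IR2}
I.~Ignatiouk-Robert, \emph{Quasipotential and logarithmic asymptotics of the Green's measures}, arXiv:math/0610040, 2006.

\bibitem{IT}
I.~Ignatiouk-Robert and D.~Tibi, \emph{Explicit Lyapunov functions and estimates of the essential spectral radius for Jackson networks}, arXiv:1206.3066, 2012.

\bibitem{MM}
V.~A. Malyshev and M.~V. Men'shikov, \emph{Ergodicity, continuity and analyticity of countable Markov chains}, Trudy Moskov. Mat. Obshch. \textbf{39} (1979), 3--48.

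\bibitem{MS}
V.~A. Malyshev and F.~M. Spieksma, \emph{Intrinsic convergence rate of countable Markov chains}, Markov Process. Related Fields \textbf{1} (1995), 203--266.

\bibitem{Mane}
R.~Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 141--153.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie, \emph{State-dependent criteria for convergence of Markov chains}, Ann. Appl. Probab. \textbf{4} (1994), 149--168.

\bibitem{Wu}
L.~Wu, \emph{Essential spectral radius for Markov semigroups (I): discrete time case}, Probab. Theory Relat. Fields \textbf{128} (2004), 255--321.

\end{thebibliography}
\end{document}
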